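\documentclass[times,sort&compress,3p]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,hyperref,url}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\allowdisplaybreaks

\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\begin{frontmatter}

\title{Sharp H\"older exponents in Kirszbraun's theorem via independent copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Minty, a Hilbert-valued H\"older map of exponent at most $1/2$ on a subset of a metric space extends to the whole space with the same constant.
We determine when the exponent $1/2$ can be improved and, in finite dimensions, by exactly how much.
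An exponent $\alpha$ has this extension property in every $d$-dimensional normed space if and only if
$\alpha\le \pi^{-1}\arccos\big(-1/(2^d-1)\big)$, and the maximum norm is the only norm for which this bound cannot be raised.
We also compute the critical exponent of $\ell_1^d$ and of the total variation norm.
A general metric space admits an exponent above $1/2$ if and only if it does not contain arbitrarily large, almost isometric stars; for a normed space this is Kottman's P-convexity.
The proofs rest on an equivalence between the extension property and the Cover--Hart inequality for two independent copies of a random point, and on a reduction of that inequality to the lengths of the two copies.
As by-products we answer two questions of Gneiting on the Cover--Hart class of loss functions, and we find the powers of a norm for which the nearest neighbour rule always stays within twice the Bayes risk.
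\end{abstract}

\begin{keyword}
Conditional independence \sep Cover--Hart inequality \sep H\"older extension \sep Kirszbraun's theorem \sep Nearest neighbour rule \sep P-convexity.

\MSC[2020] Primary 54C20 \sep 46B20 \sep Secondary 60E15 \sep 62G20
\end{keyword}

\end{frontmatter}

\section{Introduction}

Extending a map from a subset to the whole space without losing regularity is a basic task in analysis.
For Lipschitz maps between Hilbert spaces nothing is lost, by Kirszbraun's theorem \cite{kirszbraun}.
This result has been carried over to other moduli of continuity (see, e.g., \cite{gz,minty}),
to $L_p$ spaces (see, e.g., \cite{wwh,ww}),
to spaces with curvature bounds (see, e.g., \cite{ls}),
and, at the price of a larger constant, to many further pairs of spaces (see, e.g., \cite{ball,naor,naorrabani}).
A classical problem is to describe, for a given domain and target, the set of H\"older exponents for which no loss occurs; see \cite{ww,naor,lr}.

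We study this problem for Hilbert targets.
Call $\alpha\in(0,1]$ \emph{admissible} for a metric space $(\Omega,\rho)$ if, for every $S\subseteq\Omega$ and every Hilbert space $\HH$, each map $f:S\to\HH$ with
$$
\|f(x)-f(y)\|\le\rho(x,y)^\alpha,\qquad x,y\in S,
$$
has an extension satisfying the same inequality on all of $\Omega$.
Let $\alpha(\Omega)$ be the supremum of the admissible exponents.
Minty \cite{minty} proved that $\alpha(\Omega)\ge1/2$ for every metric space.
Hilbert spaces have exponent $1$, and the work of Williams, Wells and Hayden \cite{wwh,ww} gives
$\alpha(L_p)=\frac12\min\{p,p/(p-1)\}$ for $1<p<\infty$.
For finite-dimensional domains, Lancien and Randrianantoanina \cite{lr} studied the targets $c_0$ and $C(K)$.
For Hilbert targets, we are not aware of any non-Euclidean norm on $\R^d$ whose exponent has been determined, nor of any improvement of Minty's bound for $\ell_1^d$ or $\ell_\infty^d$, $d\ge2$.

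A seemingly unrelated problem comes from prediction.
Cover and Hart \cite{coverhart,cover} observed that, under misclassification loss and under squared error, predicting $Y$ by an independent copy $Y'$ costs at most twice as much as the best constant prediction:
\begin{equation}\label{eq:CH}
E\,L(Y,Y')\le 2\,E\,L(p,Y)\qquad\text{for all }p\in\Omega.
\end{equation}
Gneiting \cite{gneiting} called the losses $L$ satisfying \eqref{eq:CH} for every law of $Y$ the \emph{Cover--Hart class}.
He showed that this class contains all metrics and all negative definite kernels, under mild regularity conditions.
He asked whether it equals the convex cone generated by these two families, and whether it contains an asymmetric loss.

In the present paper we show that the two problems are equivalent: $\alpha$ is admissible exactly when $\rho^{2\alpha}$ satisfies \eqref{eq:CH}.
In a normed space we then remove the directions of $Y$ and $Y'$ from \eqref{eq:CH}.
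The point is that a natural reweighting of the pair makes the two directions conditionally independent with a common conditional law, so that their mean distance is controlled by a single parameter of the norm.
What remains is an inequality for the two lengths, whose best constant we compute.
Writing
\begin{equation}\label{eq:am}
\alpha_m:=\frac1\pi\arccos\Big(-\frac1{m-1}\Big),\qquad m\ge2,
\end{equation}
we obtain the following results.
\begin{enumerate}[1.]
\item Every $d$-dimensional normed space $\V$ satisfies $\alpha(\V)\ge\alpha_{2^d}$, with equality if and only if $\V$ is isometric to $\ell_\infty^d$ (Theorem~\ref{thm:main}). Moreover, $\alpha(\ell_1^d)=\alpha_{2d}$.
\item A metric space satisfies $\alpha(\Omega)>1/2$ if and only if it does not contain arbitrarily large, almost isometric stars (Theorem~\ref{thm:stars}). For every normed space, $\alpha(\V)-1/2$ is determined up to a factor $2\pi$ by the largest mean distance on the unit sphere (Corollary~\ref{cor:P}).
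\item Both of Gneiting's questions have a negative answer (Corollary~\ref{cor:gneiting}).
\end{enumerate}

The paper is arranged as follows.
Section~\ref{sec:copies} contains the equivalence, the reduction to lengths and the resulting bounds.
Section~\ref{sec:appl} derives the three results above.
Section~\ref{sec:est} draws the consequence for the nearest neighbour rule.
All proofs are collected in the Appendix.

\bigskip
All vector spaces are real, $\V\neq\{0\}$ denotes a normed space, and $\lambda$ denotes Lebesgue measure on $\R$.
A \emph{loss} on a set $\Omega$ is a function $L:\Omega^2\to[0,\infty)$ that vanishes on the diagonal; symmetry is not assumed.
A symmetric loss is \emph{negative definite} if $\sum_{x,y}a_xa_yL(x,y)\le0$ for all finitely supported real $(a_x)$ with sum zero.
By Schoenberg's theorem \cite{schoenberg}, on a finite set this holds if and only if $L(x,y)=\|f(x)-f(y)\|^2$ for some map $f$ into a Euclidean space.
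Unless stated otherwise, random elements take finitely many values and a prime indicates an independent copy.

\section{Two independent copies are enough}\label{sec:copies}

We call $L$ a \emph{Cover--Hart loss} if \eqref{eq:CH} holds for every finitely valued $Y$.

\begin{remark}\label{rem:general}
If $L$ is jointly measurable, the restriction to finitely many values is harmless.
Apply \eqref{eq:CH} to the empirical law of $n$ independent copies of an arbitrary $Y$ and take expectations.
This gives $(1-1/n)\,E\,L(Y,Y')\le2\,E\,L(p,Y)$, and we may let $n\to\infty$.
\end{remark}

The first theorem identifies the Cover--Hart losses with the squared distances for which Kirszbraun's theorem holds.

\begin{theorem}\label{thm:char}
For a loss $L$ on a set $\Omega$, the following statements are equivalent:
\begin{enumerate}[(a)]
\item $L$ is a Cover--Hart loss;
\item $\sqrt L$ is a pseudometric, and every $1$-Lipschitz map from a subset of $(\Omega,\sqrt L)$ into a Hilbert space has a $1$-Lipschitz extension to $\Omega$.
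\end{enumerate}
If $\sqrt L$ is a pseudometric and {\rm(a)} fails, then {\rm(b)} already fails for an isometric embedding of a finite set into a Euclidean space.
\end{theorem}

The passage from \eqref{eq:CH} to an extension is the classical argument of \cite{kirszbraun,minty,ww}.
For squared geodesic distances, \eqref{eq:CH} is the inequality of Lang and Schroeder \cite{ls} and Sturm \cite{sturm}, which characterizes nonnegative curvature.
We need the converse for distances that are not geodesic.
It follows from a second-order argument of the kind used for copositive matrices (see, e.g., \cite{chl}).

\begin{corollary}\label{cor:concave}\leavevmode
\begin{enumerate}[(i)]
\item If $L$ is a Cover--Hart loss and $\varphi:[0,\infty)\to[0,\infty)$ is concave with $\varphi(0)=0$, then $\varphi\circ L$ is a Cover--Hart loss.
\item For a metric space $(\Omega,\rho)$ and $\alpha\in(0,1]$, the following are equivalent: $\alpha$ is admissible; $\rho^{2\alpha}$ is a Cover--Hart loss; $\alpha\le\alpha(\Omega)$.
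\end{enumerate}
\end{corollary}

\noindent
For Hilbert domains, extension with concave moduli goes back to \cite{gz}.

We now turn to normed spaces.
Define the \emph{largest mean distance} of $\V$ by
$$
\Delta(\V):=\sup\big\{E\|U-U'\|:\ \|U\|=1\text{ almost surely}\big\}\in[1,2].
$$
The next result bounds the distance between two independent copies in terms of their lengths alone.

\begin{theorem}\label{thm:comp}
Let $1\le q\le2$ and $\Delta=\Delta(\V)$. For every random vector $Y$ in $\V$, the lengths $R=\|Y\|$ and $R'=\|Y'\|$ satisfy
$$
E\|Y-Y'\|^q\le\frac\Delta2\,E(R+R')^q+\Big(1-\frac\Delta2\Big)E|R-R'|^q .
$$
\end{theorem}

\noindent
Notice that the length and the direction of $Y$ may depend on each other in any way.

To compare the right-hand side with $2ER^q$, put
$$
D_+(R):=E(R+R')^q-2ER^q,\qquad D_-(R):=2ER^q-E|R-R'|^q .
$$
The best constant relating these two quantities is explicit.

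\begin{theorem}\label{thm:radial}
Let $1\le q<2$. Every random variable $R\ge0$ satisfies $D_-(R)\ge0$ and
$$
D_+(R)\le-\cos(\pi q/2)\,D_-(R).
$$
For every $c<-\cos(\pi q/2)$ there is a finitely valued $R\ge0$ with $D_+(R)>c\,D_-(R)$.
\end{theorem}

\noindent
The almost extremal laws in our proof are spread over many orders of magnitude.
Combining the preceding results yields bounds for the critical exponent in both directions.

\begin{theorem}\label{thm:bounds}
Let $\V$ be a normed space of any dimension and let $\Delta=\Delta(\V)$. Then the following properties hold:
\begin{enumerate}[(i)]
\item $\alpha(\V)\ge\pi^{-1}\arccos(1-2/\Delta)$;
\item $\Delta^{2\alpha(\V)}\le2$;
\item if $\V$ contains $m\ge2$ unit vectors at mutual distance $2$, then $\alpha(\V)\le\alpha_m$.
\end{enumerate}
In particular, if $\V$ contains $m$ such vectors and $\Delta\le2(1-1/m)$, then $\alpha(\V)=\alpha_m$.
\end{theorem}

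For several familiar norms the bounds meet.

\begin{example}\label{ex:exact}\leavevmode
\begin{enumerate}[1.]
\item (Cubes, cross-polytopes and their sums)
Suppose that the unit ball is a polytope with $m$ vertices.
Given a unit vector $U$, choose a random vertex $W$ with $E(W\mid U)=U$, and do the same independently for $U'$.
By convexity,
$$
E\|U-U'\|\le E\|W-W'\|\le2\,P(W\ne W')\le2(1-1/m).
$$
If the vertices are at mutual distance $2$, it follows that $\alpha(\V)=\alpha_m$.
This property holds for $\R$ and is preserved by $\ell_1$-sums and $\ell_\infty$-sums, so it covers all Hanner polytopes.
In particular,
$$
\alpha(\ell_\infty^d)=\frac1\pi\arccos\Big(-\frac1{2^d-1}\Big),\qquad
\alpha(\ell_1^d)=\frac1\pi\arccos\Big(-\frac1{2d-1}\Big).
$$
\item (Total variation)
Let $\V=\{x\in\R^k:\sum_ix_i=0\}$ with the $\ell_1$ norm, $k\ge2$.
The vertices of the unit ball are the points $(e_i-e_j)/2$, $i\ne j$.
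A random vertex $W=(e_I-e_J)/2$ satisfies
$$
E\|W-W'\|\le P(I\ne I')+P(J\ne J')\le2(1-1/k),
$$
so $\Delta(\V)\le 2(1-1/k)$ by convexity as before.
The $k$ unit vectors $(e_i-e_{i+1})/2$, with indices modulo $k$, are at mutual distance $2$.
Hence $\alpha(\V)=\alpha_k$.
Every finite subset of $\V$ has a homothetic copy in the probability simplex, so the laws on $k$ points with the total variation distance have exponent $\alpha_k$ as well.
For $k=3$ the unit ball is a regular hexagon and the exponent is $2/3$.
\end{enumerate}
\end{example}

\begin{remark}
The bound in Theorem~\ref{thm:bounds}(i) is not always an equality: the Euclidean plane has exponent $1$ although $\Delta>1$.
We do not determine the exact value of $\alpha(\ell_p^d)$ for $d\ge2$ and $p\notin\{1,2,\infty\}$.
\end{remark}

\section{Applications}\label{sec:appl}

We apply the results of Section~\ref{sec:copies} in turn to finite-dimensional norms, to arbitrary metric spaces and to loss functions.

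\subsection{A universal exponent in finite dimensions}

To use Theorem~\ref{thm:bounds} for all $d$-dimensional norms at once, we need the largest possible value of $\Delta$.

\begin{lemma}\label{lem:delta}
If $\dim\V=d$, then $\Delta(\V)\le2(1-2^{-d})$, and equality implies that $\V$ is isometric to $\ell_\infty^d$.
\end{lemma}

\noindent
This statement was proposed by Lakos \cite{lakos}, who proved the inequality with $2^{-d}$ replaced by a quantity of order $2^{-d}/(d^2\log d)$.
It serves only as a tool here, and we include a proof to keep the paper self-contained.
That proof is an averaged form of the volume argument of Danzer and Gr\"unbaum \cite{dg}; a related equality case for weighted coverings appears in \cite{aas}.

We can now state the main result.

\begin{theorem}\label{thm:main}
For $d\ge1$ and $\alpha\in(0,1]$, the following statements are equivalent:
\begin{enumerate}[(a)]
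\item $\alpha$ is admissible for every $d$-dimensional normed space;
\item $\alpha$ is admissible for $\ell_\infty^d$;
\item $\displaystyle\alpha\le\frac1\pi\arccos\Big(-\frac1{2^d-1}\Big)$.
\end{enumerate}
Moreover, $\alpha(\V)>\alpha_{2^d}$ for every $d$-dimensional $\V$ that is not isometric to $\ell_\infty^d$.
\end{theorem}

\noindent
The threshold equals $1$ for $d=1$, $0.608\ldots$ for $d=2$ and $0.545\ldots$ for $d=3$.
Its excess over $1/2$ is asymptotic to $2^{-d}/\pi$.

\subsection{A dichotomy for metric spaces}

For $n\ge2$ and $\varepsilon\in(0,1)$, an \emph{$(n,\varepsilon)$-star} in $(\Omega,\rho)$ consists of points $p,x_1,\dots,x_n$ such that, for some $t>0$,
$$
\rho(p,x_i)\le t\quad\text{for all }i,\qquad \rho(x_i,x_j)\ge(2-\varepsilon)\,t\quad\text{for all }i\ne j .
$$
Stars are the only obstruction to improving Minty's theorem.

\begin{theorem}\label{thm:stars}
For a metric space $(\Omega,\rho)$, the following statements are equivalent:
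\begin{enumerate}[(a)]
\item $\alpha(\Omega)>1/2$;
\item there are $n\ge2$ and $\varepsilon\in(0,1)$ such that $\Omega$ contains no $(n,\varepsilon)$-star.
\end{enumerate}
In this case $\alpha(\Omega)-1/2$ is bounded below by a positive number that depends only on $n$ and $\varepsilon$.
\end{theorem}

\noindent
If every ball can be covered by $M$ balls of half the radius, there is no $(M+1,1/2)$-star.
Hence every doubling metric space has an admissible exponent above $1/2$.

For a normed space, condition (b) is the definition of \emph{P-convexity} due to Kottman \cite{kottman}.
Theorem~\ref{thm:bounds} makes the dichotomy quantitative.

\begin{corollary}\label{cor:P}
A normed space $\V$ satisfies $\alpha(\V)>1/2$ if and only if it is P-convex. In every normed space,
$$
\frac{2-\Delta(\V)}{2\pi}\ \le\ \alpha(\V)-\frac12\ \le\ 2-\Delta(\V).
$$
\end{corollary}

\subsection{A description of the Cover--Hart class}

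Theorem~\ref{thm:char} describes the Cover--Hart class completely, and Gneiting's questions \cite[Section~4]{gneiting} now have short answers.
Let $\mathcal G(\Omega)$ be the convex cone of all sums of a pseudometric and a negative definite loss.
It contains the cone considered in \cite{gneiting}.
Recall that Huber's loss on $\R$ is $L(y,y')=\varphi\big((y-y')^2\big)$, where $\varphi(t)=t$ for $t\le1$ and $\varphi(t)=2\sqrt t-1$ for $t>1$.

\begin{corollary}\label{cor:gneiting}\leavevmode
\begin{enumerate}[(i)]
\item Every Cover--Hart loss is symmetric.
\item If $|\Omega|\le3$, every Cover--Hart loss belongs to $\mathcal G(\Omega)$.
\item Huber's loss is a Cover--Hart loss, but its restriction to $\Omega=\{0,\frac12,1,\frac32\}$ does not belong to $\mathcal G(\Omega)$.
\end{enumerate}
\end{corollary}

\noindent
Huber's loss is continuous, so by Remark~\ref{rem:general} it is also a counterexample in the measure-theoretic setting of \cite{gneiting}.

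\section{Estimation}\label{sec:est}

Let $(X,Y),(X_1,Y_1),(X_2,Y_2),\dots$ be i.i.d., where $X$ has a Lebesgue density on $\R^k$ and $Y$ takes values in a finite-dimensional normed space $\V$.
In this section $Y$ need not be finitely valued.
Let $N=N_n$ be the index of the Euclidean nearest neighbour of $X$ among $X_1,\dots,X_n$.
For $1\le q\le2$ and $E\|Y\|^q<\infty$, define
$$
\mathcal R_n:=E\|Y-Y_{N}\|^q,\qquad \mathcal R^\ast:=\inf_g E\|Y-g(X)\|^q,
$$
where the infimum is taken over all measurable maps $g$.
For large $n$, the response $Y_N$ behaves like a copy of $Y$ that is conditionally independent of $Y$ given $X$.
This fact goes back to \cite{coverhart,cover} and also underlies the dependence estimators in \cite{ac,fuchs}.
It turns the extension exponent into a threshold for prediction.

\begin{theorem}\label{thm:nn}
The inequality $\lim_{n\to\infty}\mathcal R_n\le2\mathcal R^\ast$ holds for all such laws of $(X,Y)$ if and only if $q\le2\alpha(\V)$.
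In particular, it holds for all norms on $\R^d$ if and only if $q\le\frac2\pi\arccos\big(-1/(2^d-1)\big)$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{aas} S. Artstein-Avidan, B.~A. Slomka, On weighted covering numbers and the Levi--Hadwiger conjecture, Israel J. Math. 209 (2015) 125--155.

\bibitem{ac} M. Azadkia, S. Chatterjee, A simple measure of conditional dependence, Ann. Statist. 49 (2021) 3070--3102.

\bibitem{ball} K. Ball, Markov chains, Riesz transforms and Lipschitz maps, Geom. Funct. Anal. 2 (1992) 137--172.

\bibitem{chl} R.~W. Cottle, G.~J. Habetler, C.~E. Lemke, On classes of copositive matrices, Linear Algebra Appl. 3 (1970) 295--310.

\bibitem{cover} T.~M. Cover, Estimation by the nearest neighbor rule, IEEE Trans. Inform. Theory 14 (1968) 50--55.

\bibitem{coverhart} T.~M. Cover, P.~E. Hart, Nearest neighbor pattern classification, IEEE Trans. Inform. Theory 13 (1967) 21--27.

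\bibitem{dg} L. Danzer, B. Gr\"unbaum, \"Uber zwei Probleme bez\"uglich konvexer K\"orper von P. Erd\H{o}s und von V.~L. Klee, Math. Z. 79 (1962) 95--99.

\bibitem{fuchs} S. Fuchs, Quantifying directed dependence via dimension reduction, J. Multivariate Anal. 201 (2024) Article ID 105266.

\bibitem{gneiting} T. Gneiting, On the Cover--Hart inequality: What's a sample of size one worth?, Stat 1 (2012) 12--17.

\bibitem{gz} F. Gr\"unbaum, E.~H. Zarantonello, On the extension of uniformly continuous mappings, Michigan Math. J. 15 (1968) 65--74.

\bibitem{gkkw} L. Gy\"orfi, M. Kohler, A. Krzy\.zak, H. Walk, A Distribution-Free Theory of Nonparametric Regression, Springer, New York, 2002.

\bibitem{hs} H. Helson, G. Szeg\H{o}, A problem in prediction theory, Ann. Mat. Pura Appl. 51 (1960) 107--138.

\bibitem{kirszbraun} M.~D. Kirszbraun, \"Uber die zusammenziehende und Lipschitzsche Transformationen, Fund. Math. 22 (1934) 77--108.

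\bibitem{kottman} C.~A. Kottman, Packing and reflexivity in Banach spaces, Trans. Amer. Math. Soc. 150 (1970) 565--576.

\bibitem{lakos} G. Lakos, On averaged self-distances in finite dimensional Banach spaces, Available at \url{https://arxiv.org/abs/2411.14129} (2024).

\bibitem{lr} G. Lancien, B. Randrianantoanina, On the extension of H\"older maps with values in spaces of continuous functions, Israel J. Math. 147 (2005) 75--92.

\bibitem{ls} U. Lang, V. Schroeder, Kirszbraun's theorem and metric spaces of bounded curvature, Geom. Funct. Anal. 7 (1997) 535--560.

\bibitem{minty} G.~J. Minty, On the extension of Lipschitz, Lipschitz--H\"older continuous, and monotone functions, Bull. Amer. Math. Soc. 76 (1970) 334--339.

\bibitem{ms} T.~S. Motzkin, E.~G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, Canad. J. Math. 17 (1965) 533--540.

\bibitem{naor} A. Naor, A phase transition phenomenon between the isometric and isomorphic extension problems for H\"older functions between $L_p$ spaces, Mathematika 48 (2001) 253--271.

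\bibitem{naorrabani} A. Naor, Y. Rabani, On Lipschitz extension from finite subsets, Israel J. Math. 219 (2017) 115--161.

\bibitem{schoenberg} I.~J. Schoenberg, Metric spaces and positive definite functions, Trans. Amer. Math. Soc. 44 (1938) 522--536.

\bibitem{sturm} K.-T. Sturm, Metric spaces of lower bounded curvature, Expo. Math. 17 (1999) 35--47.

\bibitem{ww} J.~H. Wells, L.~R. Williams, Embeddings and Extensions in Analysis, Springer, New York, 1975.

\bibitem{wwh} L.~R. Williams, J.~H. Wells, T.~L. Hayden, On the extension of Lipschitz--H\"older maps on $L^p$ spaces, Studia Math. 39 (1971) 29--38.

\end{thebibliography}

\appendix

\section{Proofs}

\noindent
{\bf Proof of Theorem \ref{thm:char}.}
Assume (a).
If $Y$ equals $x$ with probability $s\in(0,1)$ and $p$ otherwise, then \eqref{eq:CH} gives
$(1-s)\big(L(p,x)+L(x,p)\big)\le2L(p,x)$.
Letting $s\to0$ yields $L(x,p)\le L(p,x)$, so $L$ is symmetric.
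If $Y$ equals $x$ with probability $s$ and $y$ otherwise, then \eqref{eq:CH} gives
$$
L(x,y)\le\frac{L(p,x)}{1-s}+\frac{L(p,y)}{s}.
$$
The infimum over $s$ of the right-hand side is $\big(\sqrt{L(p,x)}+\sqrt{L(p,y)}\big)^2$.
Hence $\sqrt L$ is a pseudometric.

Let $f:S\to\HH$ be $1$-Lipschitz.
By Zorn's lemma it suffices to extend $f$ to one further point $p$.
That is, we must show that the closed balls with centres $f(x)$ and radii $\sqrt{L(p,x)}$, $x\in S$, have a common point.
These balls are weakly compact, so we may assume that $S$ is finite and nonempty.
Let $z$ minimize the convex function
$$
\Psi(z):=\max_{x\in S}\big(\|z-f(x)\|^2-L(p,x)\big)
$$
on the linear span of $f(S)$.
Then $0$ is a convex combination of the gradients $2(z-f(x))$ of the terms that attain the maximum.
Thus $z=Ef(Y)$ for a random point $Y$ whose values all attain the maximum, and
$$
\Psi(z)=E\|f(Y)-Ef(Y)\|^2-E\,L(p,Y)=\tfrac12E\|f(Y)-f(Y')\|^2-E\,L(p,Y)\le\tfrac12E\,L(Y,Y')-E\,L(p,Y)\le0 .
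$$
So $z$ lies in all the balls. This proves (b).

Conversely, let $\sqrt L$ be a pseudometric, and suppose that \eqref{eq:CH} fails for some $p$ and some law on a finite set $S_0$.
Among the probability vectors $w$ on $S_0$, choose one that maximizes
$$
Q(w):=\sum_{x,y}w_xw_yL(x,y)-2\sum_xw_xL(p,x).
$$
Then $Q(w)>0$. Let $S$ be the support of $w$.
If $a$ is supported on $S$ and has sum zero, then $w\pm ta$ are probability vectors for small $t>0$. Therefore
$$
2t^2\sum_{x,y}a_xa_yL(x,y)=Q(w+ta)+Q(w-ta)-2Q(w)\le0 .
$$
So $L$ is negative definite on $S$, and $(S,\sqrt L)$ has an isometric embedding $f$ into a Euclidean space.
Suppose that $f$ had a $1$-Lipschitz extension with value $z$ at $p$.
For $Y$ with law $w$ we would obtain
$$
E\,L(Y,Y')=2E\|f(Y)-Ef(Y)\|^2\le2E\|f(Y)-z\|^2\le2E\,L(p,Y),
$$
contradicting $Q(w)>0$.
This proves that (b) implies (a), together with the last assertion.
\qed

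\bigskip\noindent
{\bf Proof of Corollary \ref{cor:concave}.}
We first treat $\varphi(t)=\min\{t,c\}$ with $c>0$.
Fix $p$ and $Y$, and put $A:=\{y:L(p,y)<c\}$ and $a:=P(Y\in A)$.
Applying \eqref{eq:CH} to the law of $Y$ conditioned on $A$, if $a>0$, we obtain
$$
E\min\{L(Y,Y'),c\}\le2a\,E\big(L(p,Y);\,Y\in A\big)+c(1-a^2)
\le2E\big(L(p,Y);\,Y\in A\big)+2c(1-a).
$$
The right-hand side equals $2E\min\{L(p,Y),c\}$.

A general $\varphi$ is nondecreasing, since it is concave and nonnegative on $[0,\infty)$.
For fixed $p$ and $Y$, only finitely many values $0=t_0<t_1<\dots<t_k$ of $L$ occur in \eqref{eq:CH}.
Let $s_i$ be the slope of the chord of $\varphi$ over $[t_{i-1},t_i]$, and put $s_{k+1}:=0$.
At these values $\varphi(t)=\sum_{i=1}^k(s_i-s_{i+1})\min\{t,t_i\}$, and all coefficients are nonnegative.
This proves (i).

For (ii), Theorem~\ref{thm:char} shows that $\alpha$ is admissible if and only if $\rho^{2\alpha}$ is a Cover--Hart loss.
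The set of such $\alpha$ contains $1/2$ by the triangle inequality.
By (i) it contains, with each element, all smaller positive exponents.
It is closed in $(0,1]$ because both sides of \eqref{eq:CH} are continuous in $\alpha$.
\qed

\bigskip\noindent
{\bf Proof of Theorem \ref{thm:comp}.}
By continuity we may assume $1<q<2$.
Write $Y=RU$ with $\|U\|=1$, where $U$ is a fixed unit vector when $Y=0$.
For unit vectors $u,v$ put $\theta(u,v):=\|u-v\|/2\in[0,1]$.
If $r\ge s\ge0$, then
$$
\|ru-sv\|\le(r-s)+s\|u-v\|=\theta(u,v)\,(r+s)+\big(1-\theta(u,v)\big)(r-s).
$$
By convexity of $t\mapsto t^q$ and symmetry, for all $r,s\ge0$,
$$
\|ru-sv\|^q\le|r-s|^q+\theta(u,v)\,h(r,s),\qquad h(r,s):=(r+s)^q-|r-s|^q .
$$
It therefore suffices to prove
\begin{equation}\label{eq:weighted}
E\big(\theta(U,U')\,h(R,R')\big)\le\frac\Delta2\,E\,h(R,R').
\end{equation}

We show that $h$ is a mixture of products of nonnegative functions.
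Direct integration gives
$$
h(r,s)=\frac{q(q-1)}2\int_{-r}^r\int_{-s}^s|a-b|^{q-2}\dd b\dd a,
\qquad
|t|^{q-2}=(2-q)(3-q)\int_0^\infty(\ell-|t|)_+\,\ell^{q-4}\dd\ell .
$$
The second identity is P\'olya's representation of a convex kernel by triangular ones.
Moreover, $(\ell-|a-b|)_+$ is the Lebesgue measure of the set of $x$ for which $[x,x+\ell]$ contains both $a$ and $b$.
Put
$$
g_{x,\ell}(r):=\lambda\big([-r,r]\cap[x,x+\ell]\big)\ge0 .
$$
By Tonelli's theorem,
\begin{equation}\label{eq:mixture}
h(r,s)=\frac{q(q-1)(2-q)(3-q)}2\int_0^\infty\int_{\R}g_{x,\ell}(r)\,g_{x,\ell}(s)\,\ell^{q-4}\dd x\dd\ell .
\end{equation}
Thus, after reweighting by $h(R,R')$, the vectors $Y$ and $Y'$ are conditionally independent given a latent pair $(x,\ell)$, with a common conditional law.

Explicitly, fix $g=g_{x,\ell}$ with $Eg(R)>0$.
Under the density $g(R)g(R')/(Eg(R))^2$, the unit vectors $U$ and $U'$ are independent and identically distributed.
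By the definition of $\Delta$,
$$
E\big(\theta(U,U')\,g(R)g(R')\big)\le\frac\Delta2\,E\big(g(R)g(R')\big).
$$
This is trivial if $Eg(R)=0$.
Integrating as in \eqref{eq:mixture} gives \eqref{eq:weighted}.
\qed

\bigskip\noindent
{\bf Proof of Theorem \ref{thm:radial}.}
The argument is in the spirit of the weighted estimates for conjugate functions in \cite{hs}.
Let $R\ge0$ be bounded, not necessarily finitely valued, and define the entire function
$$
F(z):=1-Ee^{izR}.
$$
For real $t$,
\begin{align*}
\operatorname{Re}\big(F(t)^2\big)&=2E(1-\cos tR)-E\big(1-\cos t(R+R')\big),\\
|F(t)|^2&=2E(1-\cos tR)-E\big(1-\cos t(R-R')\big).
\end{align*}
Since $0<q<2$, there is $\kappa>0$ such that $|x|^q=\kappa\int_0^\infty(1-\cos tx)\,t^{-1-q}\dd t$ for all real $x$.
With
$$
I:=\int_0^\infty F(t)^2\,t^{-1-q}\dd t,\qquad I^\ast:=\int_0^\infty|F(t)|^2\,t^{-1-q}\dd t,
$$
we obtain $D_+(R)=-\kappa\operatorname{Re}I$ and $D_-(R)=\kappa I^\ast\ge0$.

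For $\operatorname{Im}z\ge0$ we have $|F(z)|\le\min\{2,|z|\,ER\}$.
Apply Cauchy's theorem to $F(z)^2z^{-1-q}$ on the part of the first quadrant where $\delta\le|z|\le M$.
The two arcs contribute $O(\delta^{2-q})$ and $O(M^{-q})$. Letting $\delta\to0$ and $M\to\infty$ gives
$$
I=e^{-i\pi q/2}\int_0^\infty F(iy)^2\,y^{-1-q}\dd y .
$$
The last integral is nonnegative because $F(iy)=1-Ee^{-yR}$ is real.
Hence $I=e^{-i\pi q/2}|I|$, and
\begin{equation}\label{eq:phase}
D_+(R)=-\cos(\pi q/2)\,\kappa|I|,\qquad D_-(R)=\kappa I^\ast .
\end{equation}
As $-\cos(\pi q/2)\ge0$ and $|I|\le I^\ast$, the asserted inequality follows.

It remains to show that $|I|/I^\ast$ can be arbitrarily close to $1$.
For $T>1$, let $R$ have density $r^{-1-q/2}/Z_T$ on $[1,T]$, where $Z_T$ is the normalizing constant. Then
$$
Z_TF(t)=t^{q/2}\,\Phi(t,tT),\qquad \Phi(a,b):=\int_a^b(1-e^{ix})\,x^{-1-q/2}\dd x .
$$
The integral $\Phi_0:=\Phi(0,\infty)$ converges absolutely and has positive real part.
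From $|1-e^{ix}|\le\min\{2,x\}$ we get, with $C$ depending only on $q$,
\begin{align*}
|\Phi(t,tT)|&\le C\,(tT)^{1-q/2}, && 0<t<1/T,\\
|\Phi(t,tT)-\Phi_0|&\le C\big(t^{1-q/2}+(tT)^{-q/2}\big), && 1/T\le t\le1,\\
|\Phi(t,tT)|&\le C\,t^{-q/2}, && t>1 .
\end{align*}
Each right-hand side is bounded on its range, and its integral there against $\mathrm dt/t$ is bounded uniformly in $T$. Consequently,
$$
Z_T^2\,I=\int_0^\infty\Phi(t,tT)^2\,\frac{\mathrm dt}t=\Phi_0^2\log T+O(1),\qquad
Z_T^2\,I^\ast=|\Phi_0|^2\log T+O(1).
$$
So $|I|/I^\ast\to1$ as $T\to\infty$.
Given $c<-\cos(\pi q/2)$, \eqref{eq:phase} yields $D_+(R)>cD_-(R)$ for large $T$.
This strict inequality persists when $R$ is rounded to a sufficiently fine finite grid.
\qed

\bigskip\noindent
{\bf Proof of Theorem \ref{thm:bounds}.}
We use Corollary~\ref{cor:concave}(ii) throughout and write $q=2\alpha$.
By translation it suffices to consider $p=0$ in \eqref{eq:CH}.

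For (i), let $1/2\le\alpha<1$.
Theorems~\ref{thm:comp} and~\ref{thm:radial} give
$$
E\|Y-Y'\|^q-2E\|Y\|^q\le\frac\Delta2\,D_+(R)-\Big(1-\frac\Delta2\Big)D_-(R)
\le\frac\Delta2\Big(1-\frac2\Delta-\cos\pi\alpha\Big)D_-(R).
$$
The right-hand side is nonpositive whenever $\cos\pi\alpha\ge1-2/\Delta$.
Taking the supremum over these $\alpha$ proves (i).

For (ii), let $q=2\alpha(\V)\ge1$.
Every random unit vector satisfies $(E\|U-U'\|)^q\le E\|U-U'\|^q\le2$.

For (iii), the case $m=2$ is trivial, so let $m\ge3$.
Let $u_1,\dots,u_m$ be the given vectors. For $i\ne j$ and $r\ge s\ge0$,
$$
r+s\ge\|ru_i-su_j\|\ge r\|u_i-u_j\|-(r-s)=r+s .
$$
Fix $\alpha\in(\alpha_m,1)$, so that $-\cos\pi\alpha>1/(m-1)$.
By Theorem~\ref{thm:radial} there is $R\ge0$ with $(m-1)D_+(R)>D_-(R)$.
Let $J$ be uniform on $\{1,\dots,m\}$ and independent of $R$, and put $Y:=Ru_J$. Then
$$
E\|Y-Y'\|^q-2E\|Y\|^q=\frac{m-1}m\,D_+(R)-\frac1m\,D_-(R)>0 .
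$$
Hence $\alpha$ is not admissible, which proves (iii).

Finally, $\Delta\le2(1-1/m)$ is equivalent to $1-2/\Delta\le-1/(m-1)$, so the last assertion follows from (i) and (iii).
\qed

\bigskip\noindent
{\bf Proof of Lemma \ref{lem:delta}.}
Let $K$ be the unit ball and normalize volume so that $\vol K=1$.
Let $U,U'$ be independent with an arbitrary Borel law $\mu$ on $K$, and let $W$ be uniform on $K$ and independent of $U$.
The vector $Z:=(U+W)/2$ lies in $K$ and has the density
$$
f(z)=2^d\,\mu(2z-K).
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
1\le\int_Kf(z)^2\dd z=2^d\,E\vol\big((U+K)\cap(U'+K)\big).
\end{equation}
Let $0<\|v\|\le2$.
A chord of $K$ parallel to $v$ has length $\ell\le2$ in the given norm.
It overlaps its translate by $v$ in a segment of length $(\ell-\|v\|)_+\le\ell\,(1-\|v\|/2)$.
Fubini's theorem gives $\vol(K\cap(K+v))\le1-\|v\|/2$, which also holds for $v=0$.
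Together with \eqref{eq:CS} this yields $E\|U-U'\|\le2(1-2^{-d})$.

Now assume $\Delta(\V)=2(1-2^{-d})$.
By weak compactness the value is attained by some Borel law $\mu$ on $K$.
For this law \eqref{eq:CS} is an equality, so $Z$ is uniform on $K$, that is,
\begin{equation}\label{eq:unif}
\mu(2z-K)=2^{-d}\qquad\text{for almost all }z\in K .
\end{equation}
Choosing $z$ in $(u+K)/2$ shows that $\mu(\{u\})\le2^{-d}$ for every $u\in K$.

Let $e$ be an extreme point of $K$, and choose points $z_n\to e$ that satisfy \eqref{eq:unif}.
Every limit point $u$ of a sequence $u_n\in K\cap(2z_n-K)$ satisfies $u\in K$ and $2e-u\in K$, so $u=e$.
Hence every neighbourhood of $e$ contains $K\cap(2z_n-K)$ for large $n$, and $\mu(\{e\})\ge2^{-d}$.
Thus $K$ has finitely many extreme points and is a polytope.

Let $\xi$ be a linear functional whose maximum on $K$ equals $1$ and is attained on a facet.
Put $G(t):=P(1-\xi(W)<t)$.
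Then $G(t)/t\to b\in(0,\infty)$ as $t\downarrow0$, and $G(t)\le Ct_+$ for some constant $C$.
Since $Z$ and $W$ have the same law,
$$
G(t)=E\,G\big(2t-(1-\xi(U))\big).
$$
Dividing by $t$ and using dominated convergence gives $b=2b\,P(\xi(U)=1)$.
So $P(\xi(U)=1)=1/2$.
The same applies to $-\xi$, and therefore $|\xi(U)|=1$ almost surely.

Choose $d$ linearly independent facet functionals $\xi_1,\dots,\xi_d$.
Then $\mu$ is concentrated on the $2^d$ vertices of the parallelotope $\{z:\max_i|\xi_i(z)|\le1\}$, which contains $K$.
No vertex has mass greater than $2^{-d}$, so every vertex has positive mass and belongs to $K$.
Hence $K$ equals this parallelotope.
\qed

\bigskip\noindent
{\bf Proof of Theorem \ref{thm:main}.}
Clearly (a) implies (b).
By Example~\ref{ex:exact}, (b) implies (c).
The function $\Delta\mapsto\arccos(1-2/\Delta)$ is strictly decreasing on $[1,2]$.
So Lemma~\ref{lem:delta} and Theorem~\ref{thm:bounds}(i) give $\alpha(\V)\ge\alpha_{2^d}$ for every $d$-dimensional $\V$, with strict inequality unless $\V$ is isometric to $\ell_\infty^d$.
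By Corollary~\ref{cor:concave}(ii), this shows that (c) implies (a), and it proves the last assertion.
\qed

\bigskip\noindent
{\bf Proof of Theorem \ref{thm:stars}.}
Let $q=2\alpha(\Omega)$.
If $Y$ is uniform on the points $x_1,\dots,x_n$ of an $(n,\varepsilon)$-star, then \eqref{eq:CH} for $\rho^q$ gives $(1-1/n)(2-\varepsilon)^q\le2$.
If such stars exist for all $n$ and $\varepsilon$, it follows that $q\le1$.
Hence (a) implies (b).

Now assume that there is no $(n,\varepsilon)$-star, and let $1\le q\le3/2$.
Fix $p$ and $Y$, and put $R:=\rho(p,Y)$.
With $b:=(1-\varepsilon/4)^{-1}>1$, define for $j\in\mathbb Z$
$$
A_j:=\{x:b^{j-1}<\rho(p,x)\le b^j\},\qquad w_j:=P(Y\in A_j),\qquad \Sigma:=\sum_jb^{jq}w_j^2 .
$$
Join two values $x,y\in A_j$ of $Y$ by an edge if $\rho(x,y)\ge(2-\varepsilon)b^j$.
This graph contains no complete subgraph on $n$ vertices.
The Motzkin--Straus theorem \cite{ms} states that two independent, identically distributed vertices of such a graph are adjacent with probability at most $1-1/(n-1)$.
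So, with probability at least $w_j^2/n$, both $Y$ and $Y'$ lie in $A_j$ and are not adjacent.
On this event,
$$
(R+R')^q-\rho(Y,Y')^q\ge b^{jq}\big((2-\varepsilon/2)^q-(2-\varepsilon)^q\big)\ge\frac\varepsilon2\,b^{jq}.
$$
The left-hand side is always nonnegative, and the events for different $j$ are disjoint. Therefore
\begin{equation}\label{eq:gain}
E\rho(Y,Y')^q-2ER^q\le D_+(R)-\frac\varepsilon{2n}\,\Sigma .
\end{equation}

We next bound $D_+(R)$.
For $0<u\le1$, the expression $(1+u)^q-1-u^q$ vanishes at $q=1$.
Its derivative in $q\in[1,3/2]$ is
$$
(1+u)^q\log(1+u)+u^q\log(1/u)\le3u+u\log(1/u)\le11\,u^{7/8}.
$$
Taking $u=r/s$ and using $q/2\le3/4$, we obtain for $0<r\le s$
$$
(r+s)^q-r^q-s^q\le11(q-1)\,(rs)^{q/2}\,(r/s)^{1/8}.
$$
The left-hand side vanishes when $r=0$.
If $Y\in A_i$ and $Y'\in A_j$, the smaller of $R,R'$ is at most $b^{1-|i-j|}$ times the larger.
With $B:=\sum_{k\in\mathbb Z}b^{(1-|k|)/8}<\infty$, the inequality $xy\le(x^2+y^2)/2$ gives
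$$
D_+(R)\le11(q-1)\sum_{i,j}b^{(1-|i-j|)/8}\,\big(b^{iq/2}w_i\big)\big(b^{jq/2}w_j\big)\le11(q-1)B\,\Sigma .
$$
By \eqref{eq:gain}, $\rho^q$ is a Cover--Hart loss for $q=1+\min\{1/2,\varepsilon/(22nB)\}$.
As $B$ depends only on $\varepsilon$, Corollary~\ref{cor:concave}(ii) completes the proof.
\qed

\bigskip\noindent
{\bf Proof of Corollary \ref{cor:P}.}
The first assertion is Theorem~\ref{thm:stars} for normed spaces.
Write $\Delta=\Delta(\V)$. By Theorem~\ref{thm:bounds}(i),
$$
\alpha(\V)-\frac12\ge\frac1\pi\arcsin\frac{2-\Delta}\Delta\ge\frac{2-\Delta}{2\pi}.
$$
The upper bound is trivial if $\Delta\le3/2$, because $\alpha(\V)\le1$.
If $\Delta>3/2$, then Theorem~\ref{thm:bounds}(ii) and the inequality $\log_2\Delta\ge\Delta-1$ on $[1,2]$ give
$$
\alpha(\V)-\frac12\le\frac{2-\Delta}{2(\Delta-1)}\le2-\Delta .
$$
This proves the result.
\qed

\bigskip\noindent
{\bf Proof of Corollary \ref{cor:gneiting}.}
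By Theorem~\ref{thm:char}, the square root of a Cover--Hart loss is a pseudometric, which proves (i).
Every pseudometric on at most three points embeds isometrically into the Euclidean plane, so its square is negative definite. This proves (ii).

Squared error is a Cover--Hart loss, since $E(Y-Y')^2=2\operatorname{var}(Y)$.
By Corollary~\ref{cor:concave}(i), so is Huber's loss $L$.
Write $L_{ij}:=L(i/2,j/2)$ for $i,j\in\{0,1,2,3\}$. Then
$$
L_{01}=L_{12}=L_{23}=\tfrac14,\qquad L_{02}=L_{13}=1,\qquad L_{03}=2 .
$$
Suppose that $L=M+H$, where $M$ is a pseudometric and $H$ is negative definite.
We have $M_{02}\le M_{01}+M_{12}$ and $H_{02}\le2(H_{01}+H_{12})$, whereas $L_{02}=2(L_{01}+L_{12})$.
This forces $M_{01}=M_{12}=0$.
In the same way $M_{23}=0$, and hence $M=0$.
So $L$ is negative definite on the four points.
But the coefficients $a=(1,-3,3,-1)$ have sum zero and give
$$
\sum_{i<j}a_ia_jL_{ij}=-\tfrac{15}4+6-2=\tfrac14>0 .
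$$
This contradiction proves (iii).
\qed

\bigskip\noindent
{\bf Proof of Theorem \ref{thm:nn}.}
We may write $Y=\gamma(X,\zeta)$ and $Y_i=\gamma(X_i,\zeta_i)$, where $\gamma$ is measurable and $\zeta,\zeta_1,\zeta_2,\dots$ are independent, uniform on $[0,1]$ and independent of all covariates.
The map $m:x\mapsto\gamma(x,\cdot)$ belongs to $L_q(P^X;\mathbb B)$, where $\mathbb B:=L_q([0,1];\V)$.
The variable $\zeta_N$ is uniform and independent of $\zeta$ and of all covariates.
Hence $Y$ and $\widetilde Y_n:=\gamma(X,\zeta_N)$ are conditionally independent given $X$ with the same conditional law, and
$$
E\|Y_N-\widetilde Y_n\|^q=E\|m(X_N)-m(X)\|_{\mathbb B}^q .
$$
We use two standard facts \cite[Lemmas~6.1 and~6.3]{gkkw}.
First, $X_N\to X$ almost surely.
Second, there is a constant $c_k$ such that $E\,g(X_N)\le c_k\,E\,g(X)$ for all $n$ and all integrable $g\ge0$.
By the first fact, the last display tends to $0$ if $m$ is replaced by a bounded continuous map.
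Such maps are dense in $L_q(P^X;\mathbb B)$, so by the second fact the same holds for $m$ itself.

The law of $(X,Y,\widetilde Y_n)$ does not depend on $n$. Therefore
$$
\lim_{n\to\infty}\mathcal R_n=E\|Y-\widetilde Y_1\|^q .
$$
If $q\le2\alpha(\V)$, apply Corollary~\ref{cor:concave}(ii) and Remark~\ref{rem:general} conditionally on $X$, with $p=g(X)$.
This bounds the limit by $2E\|Y-g(X)\|^q$ for every measurable $g$, and hence by $2\mathcal R^\ast$.

If $q>2\alpha(\V)$, there are a finitely valued $Y$ and a point $p$ with $E\|Y-Y'\|^q>2E\|Y-p\|^q$.
For $X$ independent of $Y$ we get $\mathcal R_n=E\|Y-Y'\|^q>2\mathcal R^\ast$ for every $n$.
The last assertion follows from Theorem~\ref{thm:main}.
\qed

\end{document}
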